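# Strong Fubini theorems and the number of variables

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 03E35, 03E17, 28A35.

*Key words and phrases.* Iterated integrals, null sets, meager sets, random reals, Cohen reals.

**Abstract.** The strong Fubini theorem in $n$ variables says that two iterated Lebesgue integrals of an arbitrary non-negative function of $n$ variables agree whenever both exist. We show that these statements form a strict hierarchy: for each $n\ge2$ it is consistent with ZFC that the theorem holds in $n$ variables and fails in $n+1$. On the other hand, the single inequality $\mathsf{non}(\mathcal N)<\mathsf{cov}(\mathcal N)$ implies all of them. This improves a theorem of Shipman, whose hypothesis for $n$ variables entails $2^\omega\ge\omega_n$. Both results have duals for Baire category.

## Introduction

Let $\mathrm{SF}_n$ state that any two iterated integrals of a non-negative function of $n$ real variables are equal, provided both exist. No joint measurability is assumed. Sierpiński showed that $\mathrm{SF}_2$ fails under CH, and Friedman [Fri] proved it consistent.

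Shipman [Sh] derived $\mathrm{SF}_n$ from the following hypothesis. There are cardinals $\kappa_1,\dots,\kappa_n$ such that $\kappa_1$ is the size of a non-measurable set and, for $i\geq 2$, $\kappa_i$ is the size of a set of reals which is not a union of $\kappa_{i-1}$ null sets. For $n=2$ this says $\mathsf{non}(\mathcal N)<\mathsf{cov}(\mathcal N)$. In general it implies $2^\omega\ge\omega_n$. Shipman also showed that the hypothesis for $n=2$ suffices when all $n!$ iterated integrals exist. See [Za], [CL] and [Fr, §537] for later work.

These results leave two questions: do additional variables require stronger cardinal conditions, and do the statements $\mathrm{SF}_n$ themselves become stronger with $n$? We answer the first negatively and the second positively. In Section 1 we prove that $\mathsf{non}(\mathcal N)<\mathsf{cov}(\mathcal N)$ implies every $\mathrm{SF}_n$ (Theorem 5). Section 2 constructs a $\sigma$-ideal on $\omega_4$ which distinguishes $n$ variables from $n+1$. Section 3 describes a ccc forcing which transfers this behaviour to the null ideal. In Section 4 we conclude that $\mathrm{SF}_n$ does not imply $\mathrm{SF}_{n+1}$ (Theorem 14).

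*Notational remarks.* The reals are the Cantor group $2^\omega$, and $\mu$ is the usual measure on any countable power of it. Since unbounded functions are allowed, a change of variables shows that working with $\mathbb R$ or $[0,1]$ gives the same statements $\mathrm{SF}_n$. The null and meager ideals are $\mathcal N$ and $\mathcal M$. For an ideal $\mathcal I$ on $X$, $\mathsf{non}(\mathcal I)$ is the least size of a subset of $X$ not in $\mathcal I$, and $\mathsf{cov}(\mathcal I)$ is the least number of members of $\mathcal I$ covering $X$. We identify $n$ with $\{0,\dots,n-1\}$. An *order* is a linear order on $n$, and we write $i^\prec=\{j: j\prec i\}$. Our references for forcing and descriptive set theory are [Ku], [BJ] and [Ke].

## 1. Free tuples

**Definition 1.** Let $\mathcal I$ be an ideal on $X$. A *set mapping in $n$ variables* is a function
$$F:\bigcup_{u\subsetneq n}X^u\to\mathcal I .$$
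If $u\subseteq n$ is an initial segment of the order $\prec$, then $\bar x\in X^u$ is *$(F,\prec)$-free* if $x_i\notin F(\bar x{\restriction}i^\prec)$ for all $i\in u$.

$\mathrm{Free}_n(\mathcal I)$ states that for every such $F$ and any two orders $\prec,\prec'$, some $\bar x\in X^n$ is both $(F,\prec)$-free and $(F,\prec')$-free. $\square$

Thus $\mathrm{Free}_2(\mathcal N)$ is Freiling's axiom of symmetry for null sets [Fre].

As usual, the inner integrals of an iterated integral need only exist almost everywhere. The next definition spells this out, with the $\prec$-least variable outermost. Our counterexample will have inner integrals defined everywhere, so Theorems 5 and 14 hold under the stricter convention too.

**Definition 2.** Let $f:(2^\omega)^n\to[0,\infty]$. The *iterated integral* $I_\prec(f)$ exists if there are a set mapping $F$ into $\mathcal N$ and functions $f_u:(2^\omega)^u\to[0,\infty]$, indexed by the initial segments of $\prec$, such that

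1. $f_n=f$;
2. if $u=i^\prec$ and $\bar x\in(2^\omega)^u$ is $(F,\prec)$-free, then $f_{u\cup\{i\}}(\bar x,\cdot)$ is Lebesgue measurable with integral $f_u(\bar x)$.

Its value is then $f_\emptyset$. $\square$

Adding a dummy variable shows that $\mathrm{SF}_{n+1}$ implies $\mathrm{SF}_n$. For bounded functions of two variables, the following equivalence is due to Freiling and Laczkovich (see [Fre], [CL]). Sampling by random sequences is also a standard device in this subject (see [Sh], [Fr, §537]). We need a version for a given pair of orders, so we supply the proof.

**Proposition 3.** *$\mathrm{SF}_n$ is equivalent to $\mathrm{Free}_n(\mathcal N)$.*

*Proof.* Suppose no tuple is free for $F$ in both orders $\prec,\prec'$. The characteristic function $f$ of the set of $(F,\prec)$-free tuples then has $I_\prec(f)=1$ and $I_{\prec'}(f)=0$.

Conversely, assume $\mathrm{Free}_n(\mathcal N)$, and let $(f_u)$ and $(f'_u)$ witness that $I_\prec(f)$ and $I_{\prec'}(f)$ exist. Taking unions, we may use the same $F$ for both. By symmetry it suffices to prove $I_\prec(f)\le I_{\prec'}(f)$.

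For an array $a:\omega^u\to[0,\infty]$, let $L_u(a)$ be the result of applying the operations
$$\liminf_{m\to\infty}\frac1m\sum_{k_i<m}\qquad(i\in u)$$
one after another, beginning with the $\prec$-largest $i$. Put $Y=(2^\omega)^\omega$. For $\bar y\in Y^u$ and $\bar k\in\omega^u$, write $\bar y(\bar k)=\langle y_i(k_i):i\in u\rangle$. For a function $g$ on $(2^\omega)^u$, let $L(g,\bar y)=L_u(\bar k\mapsto g(\bar y(\bar k)))$.

*Claim.* Let $i\notin u$ and $\bar y\in Y^u$. Let $g$ and $g^-$ be non-negative functions on $(2^\omega)^{u\cup\{i\}}$ and $(2^\omega)^u$, respectively. Suppose each $g(\bar y(\bar k),\cdot)$ is measurable with integral $g^-(\bar y(\bar k))$. Then for almost all $y_i\in Y$,
$$L(g,(\bar y,y_i))\le L(g^-,\bar y),$$
with equality if $u\subseteq i^\prec$.

To prove this, put $u_0=u\cap i^\prec$ and $u_1=u\setminus u_0$. For $\bar k\in\omega^{u_0}$ the function
$$\varphi_{\bar k}(z)=L_{u_1}\big(\bar l\mapsto g(\bar y(\bar k\cup\bar l),z)\big)$$
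is measurable. Repeated use of Fatou's lemma gives
$$\int\varphi_{\bar k}\,d\mu\le L_{u_1}\big(\bar l\mapsto g^-(\bar y(\bar k\cup\bar l))\big),$$
with equality if $u_1=\emptyset$. The strong law of large numbers holds for non-negative variables even when the mean is infinite. So for almost all $y_i$ and every $\bar k$, the averages of the numbers $\varphi_{\bar k}(y_i(m))$ converge to $\int\varphi_{\bar k}\,d\mu$. Applying the monotone operation $L_{u_0}$ proves the claim.

We now define a set mapping $G_\prec$ on $Y$. Suppose $u=i^\prec$, $\bar y\in Y^u$, and all $\bar y(\bar k)$ are $(F,\prec)$-free. Let $G_\prec(\bar y)$ consist of those $y_i$ which have a term in some $F(\bar y(\bar k))$, or which violate the conclusion of the claim for $f_{u\cup\{i\}}$ and $f_u$. This is a null set. In all other cases put $G_\prec(\bar y)=\emptyset$. Define $G_{\prec'}$ likewise from $\prec'$ and $(f'_u)$, keeping the same operations $L$.

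Since $Y$ is measure-isomorphic to $2^\omega$, some $\bar y\in Y^n$ is free in both orders for the pointwise union of $G_\prec$ and $G_{\prec'}$. By induction along each order, all $\bar y(\bar k)$ are free for $F$ in that order, and the conclusion of the claim holds at every step. Along $\prec$ all steps are equalities. Hence
$$I_\prec(f)=L(f,\bar y)\le I_{\prec'}(f).\qquad\square$$

Only two orders have to be considered at a time. We can therefore choose sets along one of them and points along the other.

**Lemma 4.** *Let $\mathcal I$ be an ideal on $X$ and $\kappa$ an infinite cardinal. Suppose the complement of any union of $\kappa$ members of $\mathcal I$ contains a set of size at most $\kappa$ which is not in $\mathcal I$. Then $\mathrm{Free}_n(\mathcal I)$ holds for all $n$.*

*Proof.* Let $F,\prec,\prec'$ be given. By recursion along $\prec$, choose sets $X_i\notin\mathcal I$ of size at most $\kappa$ such that $X_i$ is disjoint from $F(\bar x)$ for all $\bar x\in\prod_{j\prec i}X_j$. Every element of $\prod_{i<n}X_i$ is $(F,\prec)$-free. Now choose $x_i\in X_i\setminus F(\bar x{\restriction}i^{\prec'})$ by recursion along $\prec'$. $\square$

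**Theorem 5.** *If $\mathsf{non}(\mathcal N)<\mathsf{cov}(\mathcal N)$, then $\mathrm{SF}_n$ holds for every $n$.*

*Proof.* We check the hypothesis of Lemma 4 for $\kappa=\mathsf{non}(\mathcal N)$, using Rothberger's translation argument. Let $X$ be non-null of size $\kappa$, and let $N_\alpha$ ($\alpha<\kappa$) be null. Choose $r$ outside all the sets $N_\alpha+x$ with $\alpha<\kappa$ and $x\in X$. Then $X+r$ is non-null and misses every $N_\alpha$. Now apply Proposition 3. $\square$

The statement $\mathrm{Free}_n(\mathcal M)$ is a Kuratowski–Ulam theorem for arbitrary sets. It says that a subset of $(2^\omega)^n$ and its complement cannot both be large in the sense of an iterated quantifier "for comeager many", whichever two orders are used. The same translation argument gives:

**Theorem 5$^\star$.** *If $\mathsf{non}(\mathcal M)<\mathsf{cov}(\mathcal M)$, then $\mathrm{Free}_n(\mathcal M)$ holds for every $n$.* $\square$

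**Corollary 6.** *If $2^\omega\le\omega_2$, then each $\mathrm{SF}_n$ with $n\ge2$ is equivalent to $\mathsf{non}(\mathcal N)<\mathsf{cov}(\mathcal N)$. In particular, they all hold after adding $\omega_2$ random reals to a model of CH.*

*Proof.* If the inequality fails and $2^\omega\le\omega_2$, then $\mathsf{cov}(\mathcal N)=\omega_1$ or $\mathsf{non}(\mathcal N)=2^\omega$. In either case the reals are the union of a well-ordered increasing chain of null sets. Assigning to each real the first member of the chain containing it refutes $\mathrm{Free}_2(\mathcal N)$. The converse is Theorem 5. $\square$

## 2. An ideal on $\omega_4$

From now on fix $n\ge2$.

**Definition 7.** Let $\mathbb Q$ consist of the partial functions $p$ on $[\omega_4]^2$ of size at most $\omega_1$ such that $p(e)$ is a non-empty subset of $e$ for each $e\in\operatorname{dom}p$. It is ordered by extension.

If $\pi$ is the generic function, write $\alpha\to\beta$ when $\alpha\ne\beta$ and $\alpha\in\pi(\{\alpha,\beta\})$. For countable $b\subseteq\omega_4$, let $D(b)$ be the set of $\alpha<\omega_4$ such that either

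1. $\alpha\not\to\beta$ for some $\beta\in b$, or
2. $\beta\to\alpha$ for at least $n$ different $\beta\in b$.

Let $\mathcal J$ be the ideal generated by the sets $D(b)$. $\square$

Clearly $b\subseteq D(b)$, and $b\subseteq b'$ implies $D(b)\subseteq D(b')$. So $\mathcal J$ is closed under countable unions. The forcing $\mathbb Q$ is ${<}\omega_2$-closed, and under GCH it is $\omega_3$-cc [Ku, VII.6]. It then preserves cardinals and adds no countable sets of ordinals.

**Fact 8.** *Let $b_0,\dots,b_n\subseteq\omega_4$ be countable. Then either $b_k\subseteq D(b_0\cup\dots\cup b_{k-1})$ for some $1\le k\le n$, or $b_0\subseteq D(b_1\cup\dots\cup b_n)$.*

*Proof.* If the first alternative fails, choose $\alpha_k\in b_k\setminus D(b_0\cup\dots\cup b_{k-1})$ for $1\le k\le n$. These $n$ ordinals are distinct, and $\alpha_k\to\alpha$ for every $\alpha\in b_0$. Clause 2 gives the second alternative. $\square$

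**Lemma 9.** *Assume GCH. Then $\mathbb Q$ forces $\mathrm{Free}_n(\mathcal J)$.*

*Proof.* Fix orders $\prec,\prec'$, a condition $p_0$, and a name $\dot g$ for a function from $\bigcup_{u\subsetneq n}(\omega_4)^u$ to the countable subsets of $\omega_4$. We find $\bar\alpha\in(\omega_4)^n$ and $q\le p_0$ such that
$$q\Vdash\alpha_i\notin D(\dot g(\bar\alpha{\restriction}u))\qquad\text{whenever }u=i^\prec\text{ or }u=i^{\prec'}.\tag{1}$$

*Choosing the ordinals.* For each argument $s$ of $\dot g$, fix a maximal antichain deciding $\dot g(s)$. Choose a set $W(s)\subseteq\omega_4$ of size at most $\omega_2$ which contains the entries of $s$, the ordinals mentioned in $p_0$ or in a member of this antichain, and all elements of the values decided by the antichain. Arrange also that $W(s{\restriction}v)\subseteq W(s)$ for all $v\subseteq\operatorname{dom}s$.

Lemma 4 applies to the ideal $[\omega_4]^{\le\omega_2}$ with $\kappa=\omega_3$. So some $\bar\alpha$ is free for $W$ in both orders. Its entries are distinct and are not mentioned in $p_0$.

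Call $u$ *relevant* if it is a proper initial segment of one of the two orders, and put $\dot g_u=\dot g(\bar\alpha{\restriction}u)$. If $u$ is relevant and $j\notin u$, then $u$ is contained in the set of predecessors of $j$ in that order. Hence $\alpha_j\notin W(\bar\alpha{\restriction}u)$. Thus $\alpha_j$ is not mentioned in the antichain for $\dot g_u$, and it is forced not to belong to $\dot g_u$.

*Systems of conditions.* Let $B=\omega_4\setminus\{\alpha_i:i<n\}$. Let $m$ be the condition with $m(e)=e$ for all pairs $e=\{\alpha_i,\alpha_j\}$. An *$i$-row* is a condition $\rho$ whose domain consists of pairs $\{\alpha_i,\beta\}$ with $\beta\in B$. Call the value $\{\alpha_i\}$ *plain*. The *exceptional set* of $\rho$ consists of the $\beta$ for which $\rho(\{\alpha_i,\beta\})$ is defined and not plain.

A *system on $v\subseteq n$* consists of a condition $p\le p_0$ with domain contained in $[B]^2$, together with $i$-rows $\rho_i^\xi$ for $i\in v$ and $\xi<\omega_1$. We require that, for each $i$, the rows $\rho_i^\xi$ have the same domain and pairwise disjoint exceptional sets. Systems are extended componentwise. The union of a chain of length at most $\omega_1$ of systems on $v$ is again a system.

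$(*)$ *If $u\subseteq v$ is relevant and $\bar\xi\in(\omega_1)^u$, then every system on $v$ extends to one in which $p\cup m\cup\bigcup_{i\in u}\rho_i^{\xi_i}$ decides $\dot g_u$.*

Indeed, take a member of the antichain for $\dot g_u$ which is compatible with this condition. It mentions no $\alpha_j$ with $j\notin u$. Add its part on $[B]^2$ to $p$. For $i\in u$, add its part on the pairs $\{\alpha_i,\beta\}$, $\beta\in B$, to $\rho_i^{\xi_i}$. On each pair newly added to this row, give all other $i$-rows the plain value. The domains remain equal and the exceptional sets remain disjoint. This proves $(*)$.

*The first order.* We build a system on $n$ by recursion along $\prec$, starting from $p_0$. Suppose we have a system on $u=i^\prec$. Apply $(*)$ successively to all $\bar\xi\in(\omega_1)^u$. The union $U$ of the resulting values of $\dot g_u$ has size at most $\omega_1$. For every $\xi$, let $\rho_i^\xi$ be the $i$-row which is plain at each $\beta\in U\cap B$ and undefined elsewhere.

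*The second order.* We choose indices $\xi_i$ by recursion along $\prec'$, extending the system as we go. Suppose $\xi_j$ has been chosen for all $j\in u=i^{\prec'}$. Apply $(*)$ to these indices, obtaining a value $b$ for $\dot g_u$. Since $b$ is countable, it misses the exceptional set of some row $\rho_i^{\xi_i}$. Extend all $i$-rows by plain values so that they are defined at every $\beta\in b\cap B$.

At the end put $q=p\cup m\cup\bigcup_{i<n}\rho_i^{\xi_i}$. Let $u$ be $i^\prec$ or $i^{\prec'}$. Then $q$ forces $\dot g_u=b$ for some $b$ with $\alpha_i\notin b$, and $\rho_i^{\xi_i}$ is plain at every point of $b\cap B$. Hence $q$ forces $\alpha_i\to\beta$ for all $\beta\in b$. It also forces that the only $\beta\in b$ with $\beta\to\alpha_i$ are among the $n-1$ ordinals $\alpha_j$, $j\ne i$. This proves (1). $\square$

## 3. Mixing Cohen and random reals

Let $R,T$ be sets and ${\lhd}\subseteq R\times T$. We shall add random reals $r_s$ ($s\in R$) and Cohen reals $c_t$ ($t\in T$). The real $c_t$ will be generic over $r_s$ if $s\lhd t$, and $r_s$ will be generic over $c_t$ otherwise. The idea of adding reals which are Cohen over only part of a random extension comes from Brendle's shattered iterations [Br]. We need an arbitrary relation $\lhd$, and define the forcing directly by an ideal.

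**Definition 10.** Let $\Omega=(2^\omega)^R\times(2^\omega)^T$. A *Baire set with support $(b,v)$*, where $b\subseteq R$ and $v\subseteq T$ are countable, is the preimage in $\Omega$ of a Borel subset of $(2^\omega)^b\times(2^\omega)^v$. We identify it with that Borel set.

For $j=(t,k)\in T\times\omega$, let $\Gamma_j^b$ be the set of continuous functions $(2^\omega)^b\to2$ which depend only on the coordinates $s$ with $s\lhd t$. Give this countable set the discrete topology, and form the Polish space
$$Z_{b,v}=\prod_{j\in v\times\omega}\Gamma_j^b .$$
A finite partial function $q$ on $v\times\omega$ with $q(j)\in\Gamma_j^b$ is a *$(b,v)$-pattern*. It determines a basic open set $[q]$. We also regard it as a pattern for every larger support.

Each $h\in Z_{b,v}$ defines a continuous map $(2^\omega)^b\to(2^\omega)^v$. For $E$ with support $(b,v)$, put
$$E^h=\{r\in(2^\omega)^b:(r,h(r))\in E\}.$$
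We call $E$ *small* if $\mu(E^h)=0$ for comeager many $h\in Z_{b,v}$. $\square$

The function $h\mapsto\mu(E^h)$ is Borel [Ke, 17.25]. So if $E$ is not small, there are a pattern $q$ and $\delta>0$ such that $\mu(E^h)>\delta$ for comeager many $h\in[q]$. We call $(q,\delta)$ a *witness* for $E$.

**Lemma 11.** *Smallness does not depend on the support. A witness for $E$ remains a witness when the support is enlarged.*

*Proof.* Let $(b,v)$ be a support of $E$, and let $b'\supseteq b$ and $v'\supseteq v$ be countable. For $h\in Z_{b',v'}$ and $w\in(2^\omega)^{b'\setminus b}$, obtain $h_w\in Z_{b,v}$ by restricting to $v\times\omega$ and substituting $w$. By Fubini's theorem,
$$\mu(E^h)=\int\mu(E^{h_w})\,dw .$$
If $h$ extends a $(b,v)$-pattern, so does every $h_w$. Both assertions therefore follow once we prove this: for every dense open $O\subseteq Z_{b,v}$, the set $\{h:\forall w\ (h_w\in O)\}$ has dense interior.

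Let $q$ be a $(b',v')$-pattern. Each $q(j)$ depends on finitely many bits. So the same restriction and substitution produce only finitely many $(b,v)$-patterns $q^1,\dots,q^l$ from $q$. They all have the domain $d=\operatorname{dom}q\cap(v\times\omega)$. Choose successively $(b,v)$-patterns $p^1\subseteq\dots\subseteq p^l$, with domains disjoint from $d$, such that $[q^i\cup p^i]\subseteq O$. If $h\in[q\cup p^l]$, then every $h_w$ belongs to $O$. $\square$

Thus the small sets form a proper $\sigma$-ideal. Let $\mathbb P(\lhd)$ be the algebra of Baire sets modulo this ideal.

**Lemma 12.** *$\mathbb P(\lhd)$ is ccc.*

*Proof.* Suppose there is an uncountable antichain. By the $\Delta$-system lemma it contains sets $E_k$ ($k\in\omega$) with witnesses $(q_k,\delta)$, for a fixed $\delta>0$, such that the domains of the $q_k$ form a $\Delta$-system with root $d$. By Lemma 11 we may work with a common support $(b,v)$.

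Let $H\subseteq Z_{b,v}$ be a comeager set such that for every $h\in H$:

- $\mu(E_k^h\cap E_l^h)=0$ whenever $k\ne l$;
- $\mu(E_k^h)>\delta$ whenever $h\in[q_k]$.

Write $Z_{b,v}=Z^0\times Z^1$, where $Z^0$ is the product over $d$. The space $Z^0$ is countable and discrete, and the sets $\operatorname{dom}q_k\setminus d$ are pairwise disjoint. Hence comeager many $h\in Z^1$ have the following two properties: $a\cup h\in H$ for all $a\in Z^0$, and $h$ extends $q_k{\restriction}(\operatorname{dom}q_k\setminus d)$ for infinitely many $k$. Fix such an $h$.

Let $C\subseteq Z^0$ consist of the $2^{|d|}$ assignments of constant functions. At each point $r$, the functions $q_k{\restriction}d$ take the same values as some $a\in C$. Therefore
$$E_k^{(q_k\restriction d)\cup h}\subseteq\bigcup_{a\in C}E_k^{a\cup h}.$$
So $\sum_{a\in C}\mu(E_k^{a\cup h})>\delta$ for infinitely many $k$. But for each $a$ the sets $E_k^{a\cup h}$ have pairwise null intersections, whence
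$$\sum_k\sum_{a\in C}\mu(E_k^{a\cup h})\le2^{|d|}.$$
This is a contradiction. $\square$

Being $\sigma$-complete and ccc, $\mathbb P(\lhd)$ is complete. As usual for such a quotient, the generic filter determines a point $(\langle r_s\rangle,\langle c_t\rangle)$. This point lies in a Baire set coded in the ground model exactly when the class of that set is in the filter.

Let $\dot x$ name an element of a ground model product of countably many countable sets. Choosing Baire representatives for the Boolean values of its coordinates, we get countable $b,v$ and a Borel function $\varphi$ in the ground model such that
$$\Vdash\dot x=\varphi(\langle r_s:s\in b\rangle,\langle c_t:t\in v\rangle).$$
We then say that $x$ has *support* $(b,v)$.

This applies to reals, and to the following standard codes. A *null code* is a sequence of clopen sets $U_m$ with $\mu(U_m)\le2^{-m}$. It codes the set of reals lying in infinitely many $U_m$. A *meager code* is a function $e:\omega\times2^{<\omega}\to2^{<\omega}$ with $e(m,\sigma)\supseteq\sigma$. It codes the set $\{y:\exists m\,\forall\sigma\ (e(m,\sigma)\not\subseteq y)\}$. Every null or meager set is contained in a coded set of the same kind.

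Fix a comeager null $G_\delta$ set $K$ coded in the ground model.

**Lemma 13.** *The following hold in the extension by $\mathbb P(\lhd)$.*

(a) *Suppose $s\notin b$ and no $t\in v$ satisfies $s\lhd t$. Then $r_s$ avoids every null set whose code has support $(b,v)$. Every real with support $(b,v)$ belongs to $(2^\omega\setminus K)+r_s$.*

(b) *Suppose $t\notin v$ and every $s\in b$ satisfies $s\lhd t$. Then $c_t$ avoids every meager set whose code has support $(b,v)$. Every real with support $(b,v)$ belongs to $K+c_t$.*

*Proof.* Codes for sets covering $K+x$ and $(2^\omega\setminus K)+x$ can be chosen as Borel functions of $x$. So in each part the second assertion follows from the first. Let the code be given by $\varphi$, and let $E$ be the Baire set on which the first assertion fails for this code. We show that $E$ is small.

(a) Use the support $(b\cup\{s\},v)$. For any $h$, the code $\varphi(r{\restriction}b,h(r))$ does not depend on the coordinate $s$ of $r$. Fubini's theorem gives $\mu(E^h)=0$.

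(b) Use the support $(b,v\cup\{t\})$, whose space is $Z_{b,v}\times Z_{b,\{t\}}$. Fix $h\in Z_{b,v}$ and put $e_r=\varphi(r,h(r))$. By the Kuratowski–Ulam theorem it suffices to show that $\mu(E^{(h,h')})=0$ for comeager many $h'$. For this, fix $m\in\omega$ and a rational $\varepsilon>0$. We show that the set of $h'$ satisfying
$$\mu\{r:\forall\sigma\ (e_r(m,\sigma)\not\subseteq h'(r))\}<\varepsilon\tag{2}$$
has dense interior.

Take a pattern $q$, which we may assume has domain $\{t\}\times l$. It gives a continuous map $r\mapsto q(r)\in2^l$. The function $\tau(r)=e_r(m,q(r))$ is Borel, and $\tau(r)\supseteq q(r)$. Choose $l'\ge l$ such that $|\tau(r)|\le l'$ outside a set of measure less than $\varepsilon/2$.

By hypothesis, $\Gamma^b_{(t,k)}$ contains all continuous functions $(2^\omega)^b\to2$. Approximating the finitely many bits of $\tau$ in $[l,l')$ by such functions, we extend $q$ to a pattern $q'$ with $q'(r)\supseteq\tau(r)$ outside a set of measure less than $\varepsilon$. Every $h'\in[q']$ satisfies (2). $\square$

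## 4. The hierarchy

We can now prove the main result.

**Theorem 14.** *Let $n\ge2$. Every model of GCH has a cardinal-preserving forcing extension in which $2^\omega=\omega_4$ and:*

(i) *$\mathrm{SF}_n$ holds;*

(ii) *there is $f:(2^\omega)^{n+1}\to\{0,1\}$ such that*
$$\int\!\cdots\!\int f\,dx_n\cdots dx_1\,dx_0=1\qquad\text{and}\qquad\int\!\cdots\!\int f\,dx_0\,dx_n\cdots dx_1=0,$$
*and all the inner integrals exist at every point.*

*Proof.* First force with $\mathbb Q$, and regard the result as the ground model $V$. It satisfies $\mathrm{Free}_n(\mathcal J)$ and $\omega_4^{\,\omega}=\omega_4$. In $V$ put $\Lambda=[\omega_4]^{\le\omega}\times\omega_4$. Take $R=\omega_4$ and $T=\Lambda$, and define
$$\alpha\lhd(a,\zeta)\iff\alpha\in D(a).$$
Force with $\mathbb P(\lhd)$. This algebra is ccc and has size $\omega_4$, and the $r_\alpha$ are distinct by Lemma 13(a). So $2^\omega=\omega_4$ in the extension.

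(i) Let $\dot F$ name a set mapping in $n$ variables into $\mathcal N$, and fix two orders. For each $u\subsetneq n$ and $\bar\alpha\in(\omega_4)^u$, choose a name for a null code whose set covers $\dot F(\langle r_{\alpha_i}:i\in u\rangle)$. Let $(b,v)$ be its support, and put
$$g(\bar\alpha)=b\cup\bigcup\{a:(a,\zeta)\in v\text{ for some }\zeta\}.$$
The function $g$ belongs to $V$ and has countable values.

If $\beta\notin D(g(\bar\alpha))$, then $\beta\notin b$ and no $t\in v$ satisfies $\beta\lhd t$. By Lemma 13(a),
$$\Vdash r_\beta\notin\dot F(\langle r_{\alpha_i}:i\in u\rangle).$$
In $V$, choose $\bar\alpha\in(\omega_4)^n$ which is free for $D\circ g$ in both orders. Then $\langle r_{\alpha_i}:i<n\rangle$ is forced to be free for $\dot F$ in both orders. Proposition 3 gives $\mathrm{SF}_n$.

(ii) Work in the extension. For each real $x$ choose a support $(b(x),v(x))\in V$. Fix an injection $\zeta$ from $\bigcup_{u\subsetneq n+1}(2^\omega)^u$ into $\omega_4$. For $\bar z\in(2^\omega)^u$ put
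$$t(\bar z)=\Big(\bigcup_{i\in u}b(z_i),\ \zeta(\bar z)\Big)\in\Lambda .$$
Let $Y(x)$ be the set of all entries of tuples $\bar z$ with $t(\bar z)\in v(x)$. This set is countable, because $t$ is injective. Define a null set
$$F(\bar z)=(K+c_{t(\bar z)})\cup\bigcup_{i\in u}Y(z_i).$$
By Lemma 13(b),
$$b(x)\subseteq D\Big(\bigcup_{i\in u}b(z_i)\Big)\quad\Longrightarrow\quad x\in F(\bar z)\ \text{ or all entries of $\bar z$ lie in }Y(x).\tag{3}$$
Indeed, the first conclusion holds if $t(\bar z)\notin v(x)$, and the second holds otherwise.

We claim that every $\bar x\in(2^\omega)^{n+1}$ satisfies
$$x_k\in F(\bar x{\restriction}k)\ \text{ for some }1\le k\le n,\qquad\text{or}\qquad x_0\in F(\bar x{\restriction}\{1,\dots,n\}).\tag{4}$$
Apply Fact 8 to $b(x_0),\dots,b(x_n)$. There are two cases.

Suppose $b(x_k)\subseteq D(b(x_0)\cup\dots\cup b(x_{k-1}))$ for some $k\ge1$. By (3), either $x_k\in F(\bar x{\restriction}k)$, or $x_0\in Y(x_k)\subseteq F(\bar x{\restriction}\{1,\dots,n\})$.

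Suppose instead that $b(x_0)\subseteq D(b(x_1)\cup\dots\cup b(x_n))$. By (3), either $x_0\in F(\bar x{\restriction}\{1,\dots,n\})$, or $x_1\in Y(x_0)\subseteq F(\bar x{\restriction}1)$. This proves (4).

For $k\le n$, let $f_k(x_0,\dots,x_k)=1$ if $x_l\notin F(\bar x{\restriction}l)$ for all $1\le l\le k$, and let it be $0$ otherwise. Put $f=f_n$. Since $F$ has null values, $\int f_k\,dx_k=f_{k-1}$ at every point, and $f_0=1$. So the first iterated integral is $1$.

By (4), $f(\cdot,x_1,\dots,x_n)$ vanishes outside a null set for every $x_1,\dots,x_n$. So $\int f\,dx_0=0$ at every point, and the second iterated integral is $0$. $\square$

**Theorem 14$^\star$.** *For each $n\ge2$ it is consistent with ZFC that $\mathrm{Free}_n(\mathcal M)$ holds and $\mathrm{Free}_{n+1}(\mathcal M)$ fails.*

*Proof.* Over the same model $V$, take $R=\Lambda$ and $T=\omega_4$, and let $(a,\zeta)\lhd\alpha$ mean $\alpha\notin D(a)$. A support now has the form $(v,b)$ with $v\subseteq\Lambda$ and $b\subseteq\omega_4$. Part (i) of the preceding proof works with meager codes, the reals $c_\alpha$, and Lemma 13(b). In part (ii), replace $K+c_{t(\bar z)}$ by $(2^\omega\setminus K)+r_{t(\bar z)}$ and use Lemma 13(a). This gives a set mapping with meager values satisfying (4). $\square$

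Our models also separate two principles about functions on the plane studied by Ciesielski and Laczkovich [CL]. Their (FP) says that the two iterated integrals of a bounded function agree whenever all integrals involved exist. Their (SFP) says that the two iterated integrals exist and agree for every bounded function with measurable horizontal and vertical sections.

**Corollary 15.** *No single $\mathrm{SF}_n$ implies* (SFP). *In particular,* (FP) *does not imply* (SFP).

*Proof.* Assume (SFP). Let $Z$ be non-null, and let $N(z)$ be null for each $z\in Z$. We claim that $\{z\in Z:x\notin N(z)\}$ is non-null for some $x$. Otherwise the characteristic function of $\{(x,z):z\in Z,\ x\notin N(z)\}$ has measurable sections, and one of its iterated integrals is $0$. The other is the integral of the characteristic function of $Z$, which cannot be $0$.

Now let $F$ be any set mapping in $n+1$ variables into $\mathcal N$. Starting with $Z_0=2^\omega$, use the claim to choose $x_1,\dots,x_n$ so that each set
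$$Z_k=\{z\in Z_{k-1}:x_k\notin F(z,x_1,\dots,x_{k-1})\}$$
is non-null. Then choose $x_0\in Z_n\setminus F(\bar x{\restriction}\{1,\dots,n\})$. The resulting tuple violates (4). Hence (SFP) fails in the models of Theorem 14. $\square$

By Corollary 6, separating $\mathrm{SF}_n$ from $\mathrm{SF}_{n+1}$ requires $2^\omega\ge\omega_3$. We do not know whether $2^\omega=\omega_3$ suffices for every $n$. The additional cardinal was used only to choose the ordinals $\alpha_i$ in Lemma 9. Also, our counterexample moves one integration from the outermost to the innermost position. It would be interesting to know which other changes of order, such as complete reversal, give equivalent statements.

## References

[BJ] T. Bartoszyński and H. Judah, *Set theory: on the structure of the real line,* A K Peters, Wellesley, 1995.

[Br] J. Brendle, *Shattered iterations,* arXiv:2302.05069.

[CL] K. Ciesielski and M. Laczkovich, *Strong Fubini properties for measure and category,* Fundamenta Mathematicae, vol. 178 (2003), pp. 171–188.

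[Fr] D. H. Fremlin, *Measure theory,* vol. 5: *Set-theoretic measure theory,* Torres Fremlin, Colchester, 2008.

[Fre] C. Freiling, *Axioms of symmetry: throwing darts at the real number line,* Journal of Symbolic Logic, vol. 51 (1986), pp. 190–200.

[Fri] H. Friedman, *A consistent Fubini–Tonelli theorem for nonmeasurable functions,* Illinois Journal of Mathematics, vol. 24 (1980), pp. 390–395.

[Ke] A. S. Kechris, *Classical descriptive set theory,* Springer, New York, 1995.

[Ku] K. Kunen, *Set theory: an introduction to independence proofs,* North-Holland, Amsterdam, 1980.

[Sh] J. Shipman, *Cardinal conditions for strong Fubini theorems,* Transactions of the American Mathematical Society, vol. 321 (1990), pp. 465–481.

[Za] P. Zakrzewski, *Strong Fubini axioms from measure extension axioms,* Commentationes Mathematicae Universitatis Carolinae, vol. 33 (1992), pp. 291–297.
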